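\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\DX}{D_{\mathcal X}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\USC}{USC}
\DeclareMathOperator{\LSC}{LSC}

\begin{document}

\title[Comparison and non-uniqueness in Carnot groups]{Comparison and non-uniqueness for quasilinear\\ degenerate elliptic PDEs in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35B51, 35J70, 35R03; Secondary: 35D40, 35B50, 35H20.}
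\keywords{Comparison principle, viscosity solution, Carnot group, Heisenberg group, subunit vector, Hopf lemma, Aronsson equation.}

\begin{abstract}
Barles and Busca proved a comparison principle for equations in $\R^d$ that are elliptic in the direction of the gradient. Manfredi and Mukherjee asked whether it holds in Carnot groups. We show that it fails in every non-abelian Carnot group, even for equations whose coefficients are uniformly close to those of the sub-Laplacian, and that the Dirichlet problem can have several continuous solutions. In the first Heisenberg group we identify the missing hypothesis: comparison holds if the direction of $A(\xi)\xi$ turns monotonically with $\xi$, where $A$ is the matrix of the coefficients, and for even $A$ this is also necessary. In particular, comparison holds for all tilted $\infty$-Laplacians in $\He^1$, while we exhibit one for which it fails in $\He^2$.
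\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
This paper is about the uniqueness of viscosity solutions to the quasilinear subelliptic equations
\begin{equation}\label{1}
G(\DX u,(\DX^2u)^*)=0\quad\text{in }\Om,\qquad G(\xi,S):=-\Tr(A(\xi)S)+H(\xi).
\end{equation}
Here $\Om$ is a bounded open subset of a Carnot group $\G$ with generators $\mathcal X=(X_1,\dots,X_m)$, $\DX u=(X_1u,\dots,X_mu)$, and $(\DX^2u)^*$ is the symmetric part of the matrix $(X_iX_ju)$. Throughout the paper we assume
\begin{itemize}
\item[(i)] $A$ and $H$ are continuous in $\R^m\setminus\{0\}$, and $A(\xi)$ is symmetric and positive semidefinite;
\item[(ii)] (\emph{Scaling}) $A(t\xi)=A(\xi)$ and $H(t\xi)=tH(\xi)$ for all $t>0$;
\item[(iii)] (\emph{Ellipticity along the gradient}) $A(\xi)\xi\cdot\xi>0$ for all $\xi\neq0$.
\end{itemize}
Multiplying $G$ by a positive function of $\xi$ does not change the equation, so (ii) covers other degrees of homogeneity as well. Condition (iii) makes $X_1,\dots,X_m$ generalized subunit vector fields in the sense of Bardi and Goffi \cite{BG}. Therefore the maxima of subsolutions propagate along these fields, and \eqref{1} satisfies the Strong Maximum Principle. We are interested in the Comparison Principle:

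\smallskip
\noindent (CP) \emph{for every bounded open set $\Om$, if $u\in\USC(\overline\Om)$ is a subsolution of \eqref{1}, $v\in\LSC(\overline\Om)$ is a supersolution, and $u\le v$ on $\partial\Om$, then $u\le v$ in $\Om$.}
\smallskip

In the Euclidean case Barles and Busca \cite{BB} showed how to deduce (CP) from the Strong Maximum Principle. Manfredi and Mukherjee \cite{MM} combined their method with \cite{BG}. Under (i)--(iii) they obtained comparison in any Carnot group for those pairs $u,v$ whose regularizations have non-zero horizontal gradient at the maximum points of their difference. They posed as an open problem whether this restriction can be removed. Our first result gives a negative answer in all groups but the Euclidean ones.

\begin{thm}\label{teo1}
Let $\G$ be a non-abelian Carnot group and $0<\delta<1$. There is a smooth even $A$ satisfying {\upshape(i)--(iii)} and $\|A(\xi)-I\|\le\delta$ such that {\upshape(CP)} fails for every $H$. Moreover, for every $H$ there are a cube $\Om$ and two distinct solutions of \eqref{1} in $C(\overline\Om)$ that agree with the same polynomial on $\partial\Om$.
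\end{thm}

One may then ask which additional property of $A$ is responsible for comparison. We answer this question in the Heisenberg group $\He^1$, where $m=2$. Set $a(\xi):=A(\xi)\xi$ and $e_\theta:=(\cos\theta,\sin\theta)$. By (iii) there is a unique function $\Theta:\R\to\R$, which is continuous, such that
\begin{equation}\label{Theta}
a(e_\theta)=|a(e_\theta)|\,e_{\Theta(\theta)},\qquad |\Theta(\theta)-\theta|<\frac\pi2 .
\end{equation}

\begin{defn}
$A$ is \emph{order preserving} if $\Theta$ is nondecreasing.
\end{defn}

\begin{thm}\label{teo2}
Let $\G=\He^1$ and assume {\upshape(i)--(iii)}. If $A$ is order preserving, then {\upshape(CP)} holds. If $A$ is even and not order preserving, then {\upshape(CP)} fails, and so does the uniqueness of continuous solutions to the Dirichlet problem.
\end{thm}

The criterion does not involve $H$ and asks for no regularity beyond continuity. It applies to the non-variational examples singled out in \cite{MM}. These include the \emph{tilted $\infty$-Laplacian}, $A(\xi)=|\xi|^{-2}T\xi\otimes T\xi$ with $T+T^t>0$, and the \emph{Aronsson operator}, $A=Dg\otimes Dg$, where $g\in C^1(\R^m\setminus\{0\})$ is positive and positively $1$-homogeneous but possibly not convex.

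\begin{cor}\label{cor1}
For every $H$ the following statements hold.

\noindent {\upshape a)} In $\He^1$ all tilted $\infty$-Laplacians satisfy {\upshape(CP)}.

\noindent {\upshape b)} In $\He^2$ there is a tilted $\infty$-Laplacian for which {\upshape(CP)} and uniqueness fail.

\noindent {\upshape c)} In $\He^1$ the Aronsson operator of an even $g$ satisfies {\upshape(CP)} if and only if $g$ is convex.
\end{cor}

The proof of comparison applies the Strong Maximum Principle of \cite{BG}, combined with a Hopf barrier, to the contact set of two functions. If (CP) fails, the small left translates of a regularized subsolution touch the supersolution only where the horizontal gradient vanishes. The Strong Maximum Principle shows that for many translates the vertical derivative does not vanish there. After a blow-up, the non-integrability of $\mathcal X$ forces the contact points to spread along two transversal horizontal lines, one for each function. A Hopf lemma on these lines gives two inequalities that cannot both hold if $\Theta$ is monotone.

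\smallskip
The propagation of maxima for H\"ormander operators is due to Bony \cite{Bony}, and its fully nonlinear version to \cite{BG}. For equations that are not strictly monotone in $u$ the general theory of \cite{CIL} does not give comparison. The basic Euclidean results are Jensen's theorem on the $\infty$-Laplacian \cite{Je} and \cite{BB}. Jensen's theorem was extended to the Heisenberg group by Bieske \cite{B}, and to Carnot groups and a class of convex Aronsson operators by Wang \cite{Wa}. See also \cite{Bi12} for the $p$-Laplacian and \cite{BM} for other subelliptic equations. The closest work to ours is \cite{MM}. The preprint \cite{NM} also uses \cite{BG} to study comparison for H\"ormander vector fields; by Theorem \ref{teo1}, no general result of this kind can rest on (i)--(iii) alone.

Several tools below are borrowed. The change of unknown and the use of translations come from \cite{BB,MM}, the sup-convolutions from \cite{Wa}, and the continuity argument for Perron's envelopes from Walsh \cite{Wal}. Graphs with a line of characteristic points are familiar in the theory of minimal surfaces in $\He^1$ \cite{CHMY}. Pauls \cite{P} used two quadratic ones to show non-uniqueness for the minimal surface equation, which does not satisfy (iii). Our counterexamples are modelled on quadratics of the same type.

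Section \ref{sec:cp} contains the proof of comparison in $\He^1$. In Section \ref{sec:non} we give an algebraic condition for non-uniqueness in any Carnot group and complete the proofs of Theorems \ref{teo1} and \ref{teo2}. Section \ref{sec:appl} is devoted to examples, among them those of Corollary \ref{cor1}.

\section{The Comparison Principle in the Heisenberg group}\label{sec:cp}

\subsection{Definitions and preliminaries}
We identify $\G$ with $\R^d$ by exponential coordinates, and $|\cdot|$ is the Euclidean norm. As in \cite{MM}, a function $u\in\USC(\Om)$ is a \emph{subsolution} of \eqref{1} if
\[
G(\DX\varphi(x),(\DX^2\varphi)^*(x))\le0
\]
whenever $\varphi\in C^2$, $u-\varphi$ has a local maximum at $x$, and $\DX\varphi(x)\ne0$. Supersolutions are defined symmetrically. This is the usual notion of \cite{CIL} for the continuous operator $|\xi|^2G(\xi,S)$, extended by $0$ at $\xi=0$. Sub- and supersolutions are preserved by left translations, by adding constants, and by multiplication by positive constants.

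The operator $|\xi|^2G$ is proper and positively $3$-homogeneous, and by (iii)
\[
\lim_{\gamma\to+\infty}G(\xi,S-\gamma\,\xi\otimes\xi)=+\infty\qquad\text{for all }\xi\neq0 .
\]
The same is true for $-G(-\xi,-S)$. Thus \cite[Corollary 1.4]{BG} gives the following.

\begin{thm}[Strong Maximum Principle \cite{BG}]\label{SMP}
A subsolution of \eqref{1} is constant near each of its local maximum points. A supersolution is constant near each of its local minimum points.
\end{thm}

We need two standard facts on semiconvex functions. The first follows from Jensen's lemma \cite[Appendix]{CIL}. The second is Alexandrov's theorem, in the form that includes the subgradients \cite[Chapter 13]{RW}.
\begin{itemize}
\item[(J)] If $u$ and $-v$ are semiconvex and $u-v$ has a local maximum at $x$, then $u$ and $v$ are differentiable at $x$. Moreover they are twice differentiable at some points $x_j\to x$ such that $Du(x_j)$ and $Dv(x_j)$ tend to $Du(x)=Dv(x)$, both sequences of Hessians converge, and $\lim D^2u(x_j)\le\lim D^2v(x_j)$.
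\item[(A)] A semiconvex function $\mu$ has a second order Taylor expansion at almost every point $y_0$. At such a point every subgradient $p$ of $\mu$ at $y$ satisfies
\[
p=D\mu(y_0)+D^2\mu(y_0)(y-y_0)+o(|y-y_0|).
\]
\end{itemize}

In the rest of this section $\G=\He^1$. We write $x=(w,z)\in\R^2\times\R$ and
\begin{equation}\label{law}
(w,z)(w',z')=\left(w+w',\,z+z'+\tfrac12Jw\cdot w'\right),\qquad \DX u=D_wu+\tfrac12u_z\,Jw ,
\end{equation}
where $J=J_0:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. If the coordinate $z$ is replaced by $\lambda z$ with $\lambda\ne0$, then \eqref{law} holds with $J=\lambda J_0$, while $\mathcal X$, $A$ and $H$ are unchanged. We will only use that $J$ is skew-symmetric and invertible.

\subsection{Propagation of contact points}
Given two functions $u,v$ and a parameter $y=(k,l,t)\in\R^2\times\R\times\R$, we set $h=(k,l)\in\He^1$ and
\[
\Phi(x,y):=(1+t)\,u(hx)-v(x).
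\]
The first lemma is the part of the argument of \cite{BB,MM} that does not depend on commutativity.

\begin{lemma}\label{red}
Suppose {\upshape(CP)} fails. Then there are a bounded open set $D$ and functions $u,v$, with $u$ and $-v$ locally semiconvex, such that
\begin{itemize}
\item[(a)] $u$ is a subsolution and $v$ is a supersolution in a neighborhood of $\overline D$;
\item[(b)] $\max_{\overline D}(u-v)>\max_{\partial D}(u-v)$;
\item[(c)] if $y$ is small and $x\in D$ is a local maximum point of $\Phi(\cdot,y)$, then $u$ is differentiable at $hx$, $v$ is differentiable at $x$, and $\DX u(hx)=\DX v(x)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u,v$ violate (CP) in $\Om$. Replacing them with $\max\{u,\min v\}$ and $\min\{v,\max u\}$ we may assume that they are bounded. Let $\kappa:=\max(u-v)>0$, and choose an open set $D\Subset\Om$ containing $\{u-v\ge\kappa/2\}$. Define
\[
u^\eps(x):=\max_{x'\in\overline\Om}\left\{u(x')-\frac{|x'x^{-1}|^2}{\eps}\right\},\qquad
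v_\eps(x):=\min_{x'\in\overline\Om}\left\{v(x')+\frac{|x'x^{-1}|^2}{\eps}\right\}.
\]
The functions $u^\eps$ and $-v_\eps$ are locally semiconvex, and in $\overline\Om$ they decrease to $u$ and $-v$ as $\eps\to0$. For small $\eps$ and $x$ near $\overline D$ the extrema are attained in $\Om$, so left invariance gives (a). Monotone convergence gives (b).

We rename these functions $u,v$, and then replace $u$ with $(e^{\eta u}-1)/\eta$, where $\eta>0$ is so small that (b) persists. Let $\chi(s)=\eta^{-1}\log(1+\eta s)$. If $\varphi$ touches the new $u$ from above and $\xi=\DX\varphi\ne0$ at the contact point, then $\chi(\varphi)$ is a test function for the old one. By (ii) and (iii),
\begin{equation}\label{strict}
G(\xi,(\DX^2\varphi)^*)\le\frac{\chi''(\varphi)}{\chi'(\varphi)}\,A(\xi)\xi\cdot\xi\le-c|\xi|^2
\end{equation}
for some $c>0$. An inequality of the same form holds for $(1+t)u(h\,\cdot)$.

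Now let $x$ be as in (c). By (J) both functions are differentiable and $(1+t)\DX u(hx)=\DX v(x)=:\xi$. If $\xi\ne0$, we write the viscosity inequalities at the points $x_j$ of (J) and pass to the limit. We find matrices $S\le S'$ with $G(\xi,S)<0\le G(\xi,S')$, which contradicts $A(\xi)\ge0$.
\end{proof}

The next result describes the contact points on a small scale. It involves the equation
\begin{equation}\label{lim}
-\Tr\left(A\left(DU+\tfrac12Jw\right)D^2U\right)=0\quad\text{in }\R^2 ,
\end{equation}
for which we only use test functions with $D\varphi+\frac12Jw\ne0$.

\begin{prop}\label{blow}
Suppose {\upshape(CP)} fails. Then, with $J$ a non-zero multiple of $J_0$, there are a semiconvex subsolution $U$ and a semiconcave supersolution $V$ of \eqref{lim}, a quadratic form $q$, and a linear map $\Pi$ of $\R^2$, such that $|U(w)|+|V(w)|\le C|w|^2$ and
\begin{equation}\label{ineq}
U(w+k)+\tfrac12Jk\cdot w-V(w)\le q(k)\qquad\text{for all }w,k\in\R^2 .
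\end{equation}
Equality holds if $w=\Pi k$, and in that case
\begin{equation}\label{char}
DV(w)=-\tfrac12Jw,\qquad DU(w+k)=-\tfrac12J(w+k).
\end{equation}
\end{prop}

\begin{proof}
Take $u,v,D$ from Lemma \ref{red}. For a compact set $Q\subseteq\overline D$ define
\[
\mu_Q(y):=\max_{x\in Q}\Phi(x,y),\qquad \mu:=\mu_{\overline D}.
\]
Here $y$ varies in a small cube centered at $0$, so that the maximum points defining $\mu$ lie in $D$. The functions $\Phi(x,\cdot)$ are semiconvex uniformly in $x$, because $u$ is locally semiconvex and locally Lipschitz. Hence each $\mu_Q$ is semiconvex.

Suppose that $\mu_Q(y)$ is attained at an interior point $x=(w,z)$ of $Q$. Then $D_y\Phi(x,y)$ is a subgradient of $\mu_Q$ at $y$. By Lemma \ref{red}(c) we have $D_wu(hx)=-\frac12u_z(hx)J(w+k)$, so this subgradient is
\begin{equation}\label{sub}
D_y\Phi(x,y)=\left(-\lambda J\left(w+\tfrac k2\right),\ \lambda,\ u(hx)\right),\qquad \lambda:=(1+t)u_z(hx)=v_z(x).
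\end{equation}

\smallskip
\textit{Step 1}. We claim that $\partial_l\mu\ne0$ on a set of positive measure.

Otherwise \eqref{sub} shows that also $D_k\mu=0$ almost everywhere, so $\mu$ does not depend on $h$. Let $x_0$ be any maximum point of $u-v$ in $\overline D$. For small $h$,
\[
u(hx_0)-v(x_0)\le\mu(h,0)=\mu(0)=u(x_0)-v(x_0).
\]
Thus $u$ has a local maximum at $x_0$, and by Theorem \ref{SMP} it is constant near $x_0$. Then $v$ has a local minimum at $x_0$, and it is constant near $x_0$ too. The set of maximum points of $u-v$ is therefore nonempty, compact and open in $\R^3$, which is impossible.

\smallskip
\textit{Step 2}. We choose the point for the blow-up.

By Step 1 and (A) there is $y_0$ with $\partial_l\mu(y_0)\ne0$ at which $\mu$ is twice differentiable, together with $\mu_Q$ for all closed balls $Q\subset D$ with rational center and radius. Let $x_0$ be a maximum point of $\Phi(\cdot,y_0)$. By \eqref{sub} all maximum points have the same component $w$ and the same value of $u(h_0x)$. Since $u_z(h_0x_0)\ne0$, the point $x_0$ is isolated among them. Hence it is an interior point of one of the balls $Q$ and the only maximum point in that ball.

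We replace $u$ with $(1+t_0)u(h_0x_0\,\cdot)$ and $v$ with $v(x_0\,\cdot)$, add constants to both, and multiply the coordinate $z$ by $\partial_l\mu(y_0)$. This changes $\mu_Q$ by a smooth change of the parameter and by an affine function. From now on we call $\mu$ the resulting function. We have reduced to the case $y_0=0$, $x_0=0$, and
\[
u(0)=v(0)=\mu(0)=0,\qquad Du(0)=Dv(0)=(0,0,1),\qquad \mu(y)=l+\tfrac12D^2\mu(0)y\cdot y+o(|y|^2).
\]
By semiconvexity, near the origin
\begin{equation}\label{two}
z-C|x|^2\le u(x)\le v(x)\le z+C|x|^2 .
\end{equation}
The maximum points of $\Phi(\cdot,y)$ tend to $0$ as $y\to0$. By (A) and \eqref{sub}, at these points
\begin{equation}\label{lin}
w=\Lambda y+o(|y|),\qquad u(hx)=\ell(y)+o(|y|),
\end{equation}
where $\Lambda$ is linear and $\ell(y)$ is the last component of $D^2\mu(0)y$.

Testing with $x=(0,z)$ and using \eqref{two} we get $\mu(0,0,t)\ge tz-3Cz^2$ for small $t$ and $z$. Hence $\partial_t^2\mu(0)>0$, and there is a linear function $\tau$ with $\ell(k,0,\tau(k))=0$ for all $k$. We define $\Pi k:=\Lambda(k,0,\tau(k))$.

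Fix $k\in\R^2$, set $y_r:=r(k,0,\tau(k))$, and let $r(w_r,z_r)$ be a maximum point of $\Phi(\cdot,y_r)$. There $u(hx)=o(r)$ by \eqref{lin}. Together with \eqref{two} this gives
\begin{equation}\label{conv}
w_r\to\Pi k,\qquad z_r\to0\qquad\text{as }r\to0^+ .
\end{equation}

\smallskip
\textit{Step 3}. We pass to the limit. The functions
\[
u_r(x):=\frac{u(rx)-rz}{r^2},\qquad v_r(x):=\frac{v(rx)-rz}{r^2},
\]
where $rx$ is the Euclidean dilation, are bounded by $C|x|^2$ in absolute value. They are uniformly semiconvex and semiconcave, respectively. Along a sequence $r\to0$ they converge locally uniformly, and we call $U$ and $V$ the restrictions of the limits to $\{z=0\}$. By \eqref{law},
\[
r^{-2}\Phi(rx,y_r)=\tau(k)z+(1+r\tau(k))\left[\tfrac12Jk\cdot w+u_r\left(w+k,\,z+\tfrac r2Jk\cdot w\right)\right]-v_r(x).
\]
Moreover $r^{-2}\mu(y_r)$ tends to a quadratic form $q(k)$. Taking $x=(w,0)$ we obtain \eqref{ineq}. Taking $x=(w_r,z_r)$ and using \eqref{conv} we obtain the equality at $w=\Pi k$.

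By (J), $V$ is differentiable at $\Pi k$ and $U$ is differentiable at $\Pi k+k$. Since $\DX v=0$ at the maximum points and $v_z\to1$ along them, we have $D_wv_r(w_r,z_r)\to-\frac12J\Pi k$. Uniform semiconcavity then gives the first identity in \eqref{char}. The second follows by differentiating \eqref{ineq} in $w$ at the point of equality.

It remains to check the equation. Let $U-\varphi$ have a strict local maximum at $w_0$, with $D\varphi(w_0)+\frac12Jw_0\ne0$. Then $u_r(x)-\varphi(w)-z^2/r$ has local maximum points $\hat x_r=(\hat w_r,\hat z_r)\to(w_0,0)$. Hence $u-\varphi_r$ has a local maximum at $r\hat x_r$, where $\varphi_r(x):=z+r^2\varphi(w/r)+z^2/r$. At that point
\[
\DX\varphi_r=r\left[D\varphi(\hat w_r)+\tfrac12(1+2\hat z_r)J\hat w_r\right],\qquad
(\DX^2\varphi_r)^*=D^2\varphi(\hat w_r)+\tfrac r2J\hat w_r\otimes J\hat w_r .
\]
By (ii), the inequality $G\le0$ converges to the subsolution inequality for \eqref{lim}. The argument for $V$ is the same.
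\end{proof}

\subsection{A Hopf lemma and the proof of comparison}
The barrier in the following lemma is quadratic up to a logarithm, because the horizontal gradient vanishes linearly at the boundary.

\begin{lemma}[Hopf lemma on a characteristic line]\label{hopf}
Let $f,f'$ be a basis of $\R^2$, and let $Y\in C([0,\infty))$ satisfy $0\le Y(t)\le Ct^2$. Assume that
\begin{equation}\label{ode}
A(\psi'(t)f+tf')\,(\psi''(t)f+f')\cdot f\le0
\end{equation}
whenever $\psi\in C^2((0,\infty))$ and $Y-\psi$ has a local minimum at $t>0$. Then there is $c\in\R$ such that
\[
a(cf+f')\cdot f=0\qquad\text{and}\qquad Y(t)\le\frac c2\,t^2\quad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
The function $\rho(s):=a(sf+f')\cdot f$ is continuous, and $\rho(s)/s\to A(\pm f)f\cdot f>0$ as $s\to\pm\infty$. Let $c$ be its largest zero.

Suppose the conclusion is false. Then $Y(t_0)>c't_0^2/2$ for some $t_0>0$ and $c'>c$. Note that $\inf_{s\ge c'}\rho(s)>0$. For $\delta>0$ and $0<t\le t_0$ define
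\[
s(t):=c'+\delta\log\frac{t_0}t,\qquad \psi(t):=\frac{t^2}2\left(s(t)+\frac\delta2\right),\qquad\psi(0):=0 .
\]
Then $\psi'=ts$ and $\psi''=s-\delta$. The left-hand side of \eqref{ode} equals
\[
\rho(s)-\delta\,A(sf+f')f\cdot f ,
\]
and since $A$ is bounded this is positive in $(0,t_0]$ for small $\delta$. For small $\delta$ we also have $Y(t_0)>\psi(t_0)$. On the other hand $Y(0)=\psi(0)$, and $Y(t)\le Ct^2<\psi(t)$ for small $t>0$. So $Y-\psi$ has a minimum in $(0,t_0)$, against \eqref{ode}.
\end{proof}

\begin{proof}[Proof of the first statement of Theorem \ref{teo2}]
Suppose (CP) fails, and take $U,V,q,\Pi$ from Proposition \ref{blow}.

\smallskip
\textit{Step 1}. We show that the contact points fill two transversal lines.

If $\Pi$ were invertible, \eqref{char} would give $DV=-\frac12Jw$ in all of $\R^2$. This is impossible because $Jw$ is not a gradient. In the same way $I+\Pi$ is not invertible. Hence there is a basis $e,e'$ with
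\[
\Pi e=0,\qquad \Pi e'=-e',\qquad Je\cdot e'=1 .
\]
For $k=se-te'$ we have $\Pi k=te'$ and $\Pi k+k=se$. Since $Jw\cdot w=0$, \eqref{char} shows that $V(te')=0$ and $U(se)=0$ for all $s,t$. The equality in \eqref{ineq} then yields $q(se-te')=st/2$.

Now write \eqref{ineq} for $w=se+te'$ and $w+k=s'e+t'e'$. Here $q(k)=\frac12(s'-s)(t-t')$ and $Jk\cdot w=s't-st'$, so
\[
\left[U(s'e+t'e')+\tfrac12s't'\right]-\left[V(se+te')-\tfrac12st\right]\le st' .
\]
Therefore the functions
\[
Y_1(t):=-\sup_{s\in\R}\left\{U(se+te')+\tfrac12st\right\},\qquad
Y_2(\sigma):=\inf_{t\in\R}\left\{V(-\sigma e+te')+\tfrac12\sigma t\right\}
\]
are finite and semiconcave in $\R$, and
\begin{equation}\label{young}
Y_1(t)+Y_2(\sigma)\ge\sigma t\qquad\text{for all }\sigma,t .
\end{equation}
Clearly $Y_i(t)\le Ct^2$. Then \eqref{young} gives $Y_i(0)=0$ and $Y_i\ge0$.

\smallskip
\textit{Step 2}. We apply Lemma \ref{hopf}.

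Equation \eqref{lim} is invariant under the maps $U\mapsto U(\cdot+k)+\frac12Jk\cdot w$. In the coordinates $w=se+te'$, the supremum of these translates of $U$ over $k\in\R e$ is $-Y_1(t)-st/2$, which is therefore a subsolution. The infimum of the translates of $V$ over $k\in\R e'$ is the supersolution $Y_2(-s)+st/2$.

Set $f_1:=-Je$ and $f_2:=Je'$, so that $Dt=-f_1$, $Ds=-f_2$, and $Jw=-sf_1+tf_2$. For a test function $\varphi$ let $\xi:=D\varphi+\frac12Jw$. Since $A$ is symmetric, $\Tr(A D^2\varphi)=\Tr(A D\xi)$. For $\varphi=-\psi(t)-st/2$ we find
\[
\xi=\psi'(t)f_1+tf_2,\qquad -\Tr(A(\xi)D^2\varphi)=A(\xi)(\psi''f_1+f_2)\cdot f_1 .
\]
For $\varphi=\psi(\sigma)+st/2$, with $\sigma=-s$, we find
\[
\xi=\psi'(\sigma)f_2+\sigma f_1,\qquad -\Tr(A(\xi)D^2\varphi)=-A(\xi)(\psi''f_2+f_1)\cdot f_2 .
\]
Thus Lemma \ref{hopf} applies to $Y_1$ with the basis $f_1,f_2$ and to $Y_2$ with the basis $f_2,f_1$. It provides $c_1,c_2$ such that $\nu_1:=c_1f_1+f_2$ and $\nu_2:=f_1+c_2f_2$ satisfy
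\begin{equation}\label{orto}
a(\nu_1)\cdot f_1=0,\qquad a(\nu_2)\cdot f_2=0 .
\end{equation}
By \eqref{young} we also have $c_1t^2+c_2\sigma^2\ge2\sigma t$ for all $\sigma,t\ge0$, that is,
\begin{equation}\label{cc}
c_1>0,\qquad c_2>0,\qquad c_1c_2\ge1 .
\end{equation}

\smallskip
\textit{Step 3}. Conditions \eqref{orto} and \eqref{cc} are symmetric in the two indices, so we may assume $\det(f_1,f_2)>0$. Then $\det(\nu_1,\nu_2)=(c_1c_2-1)\det(f_1,f_2)\ge0$. Hence $f_1,\nu_1,\nu_2,f_2$ have polar angles
\[
\alpha<\theta_1\le\theta_2<\beta<\alpha+\pi .
\]
By \eqref{Theta} and \eqref{orto},
\[
\Theta(\theta_1)=\alpha+\frac\pi2>\beta-\frac\pi2=\Theta(\theta_2).
\]
So $A$ is not order preserving.
\end{proof}

\section{Non-uniqueness}\label{sec:non}

\subsection{An algebraic condition}
Let now $\G$ be any non-abelian Carnot group. We write $x=(w,x'')$, where $w\in\R^m$ is the component in the first layer. Let $z$ be a non-zero linear function of the coordinates of the second layer. Then $\DX z=\frac12Jw$ for a skew-symmetric matrix $J\ne0$, whose rank we denote by $2r$. After an orthogonal change of the generators we have $J=J'\oplus0$ on $\R^{2r}\oplus\R^{m-2r}$.

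We call an $m\times m$ matrix $M$ \emph{admissible} if $M-M^t=J$ and $M=M'\oplus M''$, where $M'$ has rank $r$ and $M''$ is either zero or invertible. In this case the polynomial
\[
P_M(x):=z+\tfrac12Mw\cdot w
\]
satisfies $\DX P_M=Mw$ and $(\DX^2P_M)^*=M^*$. We need to bend $P_M$ in the variables $x''$ while keeping the direction of its horizontal gradient close to $\Ima M$.

\begin{lemma}\label{bend}
If $M$ is admissible with $M''$ invertible, or with $m=2r$, there is a smooth function $u$ such that, near $0$,
\[
u=P_M-|x''|^2+O(|x|^3),\qquad \dist(\DX u,\Ima M)\le C|x|\,|\DX u| .
\]
\end{lemma}

\begin{proof}
Let $P:=P_M-|x''|^2$. Since $X_ix''$ vanishes at $0$, we have $\DX P=Mw+O(|x|^2)$. In $T^*\R^d$ consider
\[
\Sigma:=\{(x,p):\ p\cdot X_i(x)=0\text{ for }i=1,\dots,2r\}.
\]
At the point $(0,Dz)$ the matrix of the Poisson brackets of the $2r$ defining functions is $\pm J'$, which is invertible. So near that point $\Sigma$ is a symplectic submanifold of dimension $2d-2r$.

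The tangent space to the graph of $DP$ meets the tangent space to $\Sigma$ in
\[
L_0=\{(\zeta,D^2P(0)\zeta):\ M'(\zeta_1,\dots,\zeta_{2r})=0\}.
\]
This subspace is isotropic and has dimension $d-r$. By Darboux's theorem there is a Lagrangian submanifold $L$ of $\Sigma$ through $(0,Dz)$ with tangent space $L_0$. Locally $L$ projects diffeomorphically onto a submanifold $\Gamma\subset\R^d$ of codimension $r$.

Choose coordinates $(b,c)\in\R^r\times\R^{d-r}$ centered at $0$ with $\Gamma=\{b=0\}$. Then $L$ consists of covectors $\beta(c)\cdot db+\gamma(c)\cdot dc$ at the points $(0,c)$. As $L$ is isotropic, $\gamma=Du_0$ for some $u_0$ with $u_0(0)=0$. Define
\[
u:=u_0(c)+\beta(c)\cdot b+\tfrac12P_{bb}(0)\,b\cdot b .
\]
Since $L$ is tangent to $L_0$, we have $D\beta(0)=P_{bc}(0)$ and $D^2u_0(0)=P_{cc}(0)$. Thus $u-P=O(|x|^3)$.

Since $L\subset\Sigma$, the vector $(X_1u,\dots,X_{2r}u)$ vanishes on $\Gamma$. It is therefore equal to $B(x)b$ for a smooth $2r\times r$ matrix $B$. Comparing differentials at $0$ we see that $\Ima B(0)=\Ima M'$, so $B(0)$ is injective. It follows that
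\[
\dist(B(x)b,\Ima M')\le C|x||b|\le C'|x|\,|B(x)b| .
\]
This proves the lemma, because $\Ima M=\Ima M'\oplus\R^{m-2r}$.
\end{proof}

\begin{prop}\label{crit}
Let $M,N$ be admissible, with $M$ as in Lemma \ref{bend}. Assume that the symmetric matrix $N-M$ is positive definite and that
\begin{equation}\label{signs}
\Tr(A(\nu)M)>0\quad\forall\,\nu\in\Ima M\setminus\{0\},\qquad
\Tr(A(\nu)N)<0\quad\forall\,\nu\in\Ima N\setminus\{0\}.
\end{equation}
Then for every $H$ there are a cube $\Om$ and two distinct solutions of \eqref{1} in $C(\overline\Om)$ with the same polynomial boundary values. In particular {\upshape(CP)} fails.
\end{prop}

\begin{proof}
\textit{Step 1}. Let $u$ be given by Lemma \ref{bend} and let $v:=P_N$. As $x\to0$ through points where $\DX u\ne0$, the direction of $\DX u$ approaches $\Ima M$, while $(\DX^2u)^*\to M^*$ and $H(\DX u)\to0$. By \eqref{signs}, $u$ is a subsolution near $0$. Likewise $v$ is a supersolution near $0$. Moreover
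\[
v-u=\tfrac12(N-M)w\cdot w+|x''|^2+O(|x|^3)
\]
has a strict local minimum at $0$.

Choose an orthonormal basis of $\R^d$ whose vectors all have a non-zero component in the first layer. Let $\Om$ be a small open cube centered at $0$ with edges parallel to this basis. For a suitable $\kappa>0$ the polynomial $\phi:=v-\kappa$ satisfies
\begin{equation}\label{fail}
u\le\phi\quad\text{on }\partial\Om,\qquad u(0)>\phi(0).
\end{equation}

\smallskip
\textit{Step 2}. We construct barriers. For $x_0\in\partial\Om$ let $n$ be the outer unit normal of a face containing $x_0$. As in \cite{BG} we use Hopf's function
\[
b(x):=e^{-\gamma}-e^{-\gamma\zeta(x)},\qquad \zeta(x):=|x-x_0-n|^2 .
\]
It vanishes at $x_0$ and is positive in the rest of $\overline\Om$. If the cube is small, then $\xi:=\DX\zeta$ does not vanish in $\overline\Om$. By (ii),
\[
G(\pm\DX b,\pm(\DX^2b)^*)=\gamma e^{-\gamma\zeta}\left[G(\pm\xi,\pm(\DX^2\zeta)^*)\pm\gamma A(\pm\xi)\xi\cdot\xi\right].
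\]
For large $\gamma$, therefore, $b$ is a strict classical supersolution and $-b$ is a strict classical subsolution, both with non-vanishing horizontal gradient. Comparison with positive multiples of these functions follows directly from the definition of viscosity sub- and supersolution.

Let $\mathcal S$ be the set of subsolutions in $C(\overline\Om)$ that are $\le\phi$ on $\partial\Om$, and let $\overline u:=\sup\mathcal S$. Given $\eps>0$, choose $K$ such that $|\phi-\phi(x_0)|\le\eps+Kb$ on $\partial\Om$. Then $\phi(x_0)-\eps-Kb\in\mathcal S$ and $\overline u\le\phi(x_0)+\eps+Kb$. Hence $\overline u=\phi$ on $\partial\Om$, and $\overline u$ is continuous at each boundary point.

\smallskip
\textit{Step 3}. Following \cite{Wal}, we show that $\overline u$ is continuous in $\Om$. Fix $\eps>0$. The maximum of finitely many lower barriers gives $u_0\in\mathcal S$ with $u_0\ge\phi-\eps$ on $\partial\Om$. By Step 2, for all small $\eta>0$ we have $\overline u(x')-2\eps<u_0(x)$ whenever $x,x'\in\overline\Om$ are within distance $2\eta$ of a common boundary point.

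Let $\Om_\eta:=\{x\in\Om:\dist(x,\partial\Om)>\eta\}$, and let $h\in\G$ be such that $|hx-x|<\eta$ in $\overline\Om$. For $u_1\in\mathcal S$ consider the function equal to $\max\{u_0,\,u_1(h\,\cdot)-2\eps\}$ in $\Om_\eta$ and to $u_0$ elsewhere. It coincides with $u_0$ near $\partial\Om_\eta$, so it belongs to $\mathcal S$. Therefore $\overline u(hx)\le\overline u(x)+2\eps$ for all $x\in\Om_\eta$ and all small $h$. Applying this to $h$ and $h^{-1}$ gives the continuity.

By \cite[Lemma 4.2]{CIL}, $\overline u$ is a subsolution. It is also a supersolution, since otherwise the bump construction of \cite[Lemma 4.4]{CIL} would produce a larger element of $\mathcal S$. Symmetrically, the infimum $\underline u$ of the continuous supersolutions that are $\ge\phi$ on $\partial\Om$ is a continuous solution with boundary values $\phi$. By \eqref{fail},
\[
\underline u(0)\le\phi(0)<u(0)\le\overline u(0).\qedhere
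\]
\end{proof}

\subsection{Proofs of the non-uniqueness theorems}

\begin{proof}[Proof of Theorem \ref{teo1}]
An orthogonal change of the generators does not affect the statement. So we may assume $J'=\bigoplus_{j=1}^r\lambda_jJ_0$ with all $\lambda_j>0$. For $\eps>0$ let $p:=\sqrt{\eps(1+\eps)}$ and
\[
M:=\bigoplus_{j}\lambda_j\begin{pmatrix}0&0\\1&0\end{pmatrix}\oplus(-\eps I),\qquad
N:=\bigoplus_{j}\lambda_j\begin{pmatrix}p&\eps\\1+\eps&p\end{pmatrix}\oplus0,\qquad
K:=\bigoplus_{j}\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus0 .
\]
Both $M$ and $N$ are admissible, and $N-M>0$ because $p>\eps$. Also $\Ima M\cap\Ima N=\{0\}$. Thus there is a smooth, even, $0$-homogeneous function $\chi$ with $|\chi|\le1$, equal to $1$ on $\Ima M\setminus\{0\}$ and to $-1$ on $\Ima N\setminus\{0\}$. Set
\[
A(\xi):=I+\delta\chi(\xi)K .
\]
Then $\|A-I\|\le\delta$, and the two traces in \eqref{signs} are
\[
\delta\sum_j\lambda_j-\eps(m-2r)\qquad\text{and}\qquad\big(2p-\delta(1+2\eps)\big)\sum_j\lambda_j .
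\]
For small $\eps$ they have the required signs, and Proposition \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of the second statement of Theorem \ref{teo2}]
Take $\theta_1<\theta_2$ with $\Theta(\theta_1)>\Theta(\theta_2)$, and choose $\alpha,\beta$ such that
\[
\Theta(\theta_2)<\beta-\frac\pi2<\alpha+\frac\pi2<\Theta(\theta_1).
\]
By \eqref{Theta} we have $\alpha<\theta_1<\theta_2<\beta<\alpha+\pi$ and $\Theta(\theta_1)-\Theta(\theta_2)<\pi$. Hence $f_1:=e_\alpha$, $f_2:=e_\beta$ and $\nu_i:=e_{\theta_i}$ satisfy $a(\nu_i)\cdot f_i<0$ for $i=1,2$. The numbers $d_1:=\det(f_1,\nu_1)$ and $d_2:=\det(\nu_2,f_2)$ are positive. Define
\[
M:=-\frac{\nu_1\otimes f_1}{d_1},\qquad N:=\frac{\nu_2\otimes f_2}{d_2},
\]
where $\nu\otimes f=\nu f^t$. Since $\nu\otimes f-f\otimes\nu=\det(f,\nu)J_0$, both matrices are admissible for $J=-J_0$. Moreover
\[
\det(N-M)=\frac{\det(\nu_1,\nu_2)\det(f_1,f_2)}{d_1d_2}>0 .
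\]
For $w\ne0$ orthogonal to $f_1$ we have $(N-M)w\cdot w=(\nu_2\cdot w)(f_2\cdot w)/d_2>0$. So $N-M$ is positive definite. Finally, as $A$ is even,
\[
\Tr(A(\pm\nu_1)M)=-\frac{a(\nu_1)\cdot f_1}{d_1}>0,\qquad \Tr(A(\pm\nu_2)N)=\frac{a(\nu_2)\cdot f_2}{d_2}<0 .
\]
We conclude by Proposition \ref{crit}.
\end{proof}

\section{Some applications}\label{sec:appl}

\subsection{Operators of rank one}
The next three examples prove Corollary \ref{cor1}.

\begin{ex}
For the \emph{tilted $\infty$-Laplacian in $\He^1$} the vector $a(\xi)$ is a positive multiple of $T\xi$. The condition $T+T^t>0$ implies $\det T>0$. Thus $\Theta$ is increasing and (CP) holds.
\end{ex}

\begin{ex}
Consider the \emph{tilted $\infty$-Laplacian in $\He^2$}, with $[X_1,X_3]=[X_2,X_4]=\partial_z$. We write the elements of $\R^4$ as pairs $\eta=(\eta_1,\eta_2)$ of vectors of $\R^2$, and denote by $R$ the rotation of $\R^2$ by $\pi/3$. In $2\times2$ blocks let
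\[
T:=\begin{pmatrix}R&0\\0&4R^{-1}\end{pmatrix},\qquad
N:=\frac12\begin{pmatrix}I&4I\\ \frac14I&I\end{pmatrix},\qquad M:=N-I .
\]
Then $T+T^t>0$. The matrices $M$ and $N$ have rank two, and they are admissible when $z$ is a suitable multiple of the vertical coordinate. We have
\[
N\eta\cdot\eta=\tfrac12|\eta|^2+\tfrac{17}8\,\eta_1\cdot\eta_2,\qquad
M\eta\cdot\eta=-\tfrac12|\eta|^2+\tfrac{17}8\,\eta_1\cdot\eta_2 .
\]
The images of $N$ and $M$ consist of the vectors $\nu=(4\zeta,\zeta)$ and $\nu=(-4\zeta,\zeta)$, respectively, with $\zeta\in\R^2$. For $\eta=T(\pm4\zeta,\zeta)$ we get $|\eta|^2=32|\zeta|^2$ and $\eta_1\cdot\eta_2=\mp8|\zeta|^2$. Therefore
\[
NT\nu\cdot T\nu=-|\zeta|^2\quad\text{on }\Ima N,\qquad MT\nu\cdot T\nu=|\zeta|^2\quad\text{on }\Ima M .
\]
This is \eqref{signs}, so (CP) and uniqueness fail. In particular the monotonicity of the field $\xi\mapsto T\xi$ does not suffice for comparison beyond $\He^1$.
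\end{ex}

\begin{ex}
For the \emph{Aronsson operator in $\He^1$}, Euler's identity gives $a=g\,Dg$. So $\Theta$ is the angle of the outer normal to the simple closed $C^1$ curve $\{g=1\}$. It is nondecreasing if and only if this curve bounds a convex set, that is, if and only if $g$ is convex. Statement c) of Corollary \ref{cor1} follows from Theorem \ref{teo2}. By contrast, in $\R^m$ comparison holds for every smooth $g$, convex or not \cite{BB,MM}.
\end{ex}

\subsection{Other examples and remarks}

\begin{ex}
The \emph{biased $\infty$-Laplacian} and the \emph{$\infty$-Laplacian with drift} have $a(\xi)=\xi$, with $H(\xi)=\beta|\xi|$ and $H(\xi)=b\cdot\xi$, respectively. For the \emph{orthotropic $p$-Laplacian}, $p\ge2$, the vector $a(\xi)$ is a positive multiple of the gradient of the convex function $|\xi_1|^p+|\xi_2|^p$. All these operators satisfy (CP) in $\He^1$. For their viscosity solutions only partial results were obtained in \cite{MM}.
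\end{ex}

\begin{ex}
The following counterexample in $\He^1$ can be checked by hand. Let $H=0$ and
\[
|\xi|^2A(\xi)=\xi_1^2\begin{pmatrix}1&3\\3&10\end{pmatrix}+\xi_2^2\begin{pmatrix}10&3\\3&1\end{pmatrix},
\]
so that $A$ is uniformly positive definite. Define
\[
P:=z+\tfrac12w_1w_2-w_2^2,\qquad u:=P-P^2,\qquad v:=z-\tfrac12w_1w_2+w_1^2 .
\]
Then $\DX P=(0,w_1-2w_2)$ and $\DX v=(2w_1-w_2,0)$. Where the respective horizontal gradients do not vanish,
\[
G(\DX u,(\DX^2u)^*)=-1+2P+2(w_1-2w_2)^2,\qquad G(\DX v,(\DX^2v)^*)=1 .
\]
So near the origin $u$ is a subsolution and $v$ is a supersolution. However, $v-u=w_1^2-w_1w_2+w_2^2+P^2$ has a strict minimum at $0$.
\end{ex}

\begin{rem}
The failure of (CP) is not caused by the convention of ignoring test functions with $\DX\varphi=0$. Consider the smooth functions $u,v$ in the proof of Proposition \ref{crit}. By \eqref{signs}, at the points near $0$ where their horizontal gradients vanish they also satisfy the inequalities defined by the semicontinuous envelopes of $G$.
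\end{rem}

\begin{rem}
In $\He^1$ a matrix $A$ that is close to the identity in the $C^1$ norm on the unit circle is order preserving. By Theorem \ref{teo1}, closeness in the $C^0$ norm is not enough. We do not know a necessary and sufficient condition for (CP) when $A$ is not even, nor in non-abelian groups other than $\He^1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BG} M. Bardi, A. Goffi, \emph{New strong maximum and comparison principles for fully nonlinear degenerate elliptic PDEs}, Calc. Var. Partial Differential Equations 58 (2019), Paper No. 184.

\bibitem{BM} M. Bardi, P. Mannucci, \emph{On the Dirichlet problem for non-totally degenerate fully nonlinear elliptic equations}, Commun. Pure Appl. Anal. 5 (2006), 709--731.

\bibitem{BB} G. Barles, J. Busca, \emph{Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term}, Comm. Partial Differential Equations 26 (2001), 2323--2337.

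\bibitem{B} T. Bieske, \emph{On $\infty$-harmonic functions on the Heisenberg group}, Comm. Partial Differential Equations 27 (2002), 727--761.

\bibitem{Bi12} T. Bieske, \emph{A sub-Riemannian maximum principle and its application to the $p$-Laplacian in Carnot groups}, Ann. Acad. Sci. Fenn. Math. 37 (2012), 119--134.

\bibitem{Bony} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969), 277--304.

\bibitem{CHMY} J.-H. Cheng, J.-F. Hwang, A. Malchiodi, P. Yang, \emph{Minimal surfaces in pseudohermitian geometry}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 129--177.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{Je} R. Jensen, \emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient}, Arch. Rational Mech. Anal. 123 (1993), 51--74.

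\bibitem{MM} J. J. Manfredi, S. Mukherjee, \emph{Comparison principles for degenerate sub-elliptic equations in non-divergence form}, arXiv:2409.15144, version of October 18, 2026.

\bibitem{NM} G. Neelakantan Memana, \emph{Comparison theorems for weak solutions of nonlinear maximally sub-elliptic PDEs}, arXiv:2604.12291.

\bibitem{P} S. D. Pauls, \emph{Minimal surfaces in the Heisenberg group}, Geom. Dedicata 104 (2004), 201--231.

\bibitem{RW} R. T. Rockafellar, R. J.-B. Wets, \emph{Variational Analysis}, Springer, Berlin, 1998.

\bibitem{Wal} J. B. Walsh, \emph{Continuity of envelopes of plurisubharmonic functions}, J. Math. Mech. 18 (1968), 143--148.

\bibitem{Wa} C. Wang, \emph{The Aronsson equation for absolute minimizers of $L^\infty$-functionals associated with vector fields satisfying H\"ormander's condition}, Trans. Amer. Math. Soc. 359 (2007), 91--113.

\end{thebibliography}

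\end{document}
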